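\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\dv}{div}

\title{A short proof of well-posedness for the generalized Burgers equation with rough transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hocquet, Nilssen and Stannat on finite-energy solutions of the generalized viscous Burgers equation with rough transport noise. A single identity shows that these solutions, composed with the flow of the noise, are exactly the variational solutions of a classical parabolic equation. The hypotheses and the notion of solution are unchanged. For the quadratic non-linearity we obtain global rather than local solutions.
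\end{abstract}

\section{Introduction}

The viscous Burgers equation $\partial_tu=\partial_x^2u-u\partial_xu$ is the simplest model in which non-linear transport competes with diffusion. Allowing a general flux, and adding advection by a rapidly oscillating velocity field, leads to
\begin{equation}\label{main}
\partial_tu_t=\Delta u_t+\dv F(u_t)+\beta_j\cdot\nabla u_t\,\dot Z^j_t,
\qquad u_0\in L^2(\R^d).
\end{equation}
Repeated indices are summed, the $\beta_j$ are vector fields on $\R^d$, and $Z$ is the first level of a geometric rough path. Hocquet, Nilssen and Stannat \cite{HNS} proved existence and uniqueness of finite-energy solutions in two cases:
\begin{itemize}
\item[(L)] $F:\R\to\R^d$ is Lipschitz, where their result is global in time;
\item[(B)] $d=1$ and $F(u)=-\frac12u^2$, where their result is local in time.
\end{itemize}

For smooth $Z$ one would start from the energy balance
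\[
\frac{d}{dt}\|u_t\|_{L^2}^2+2\|\nabla u_t\|_{L^2}^2=-(u_t^2,\dv\beta_j)\,\dot Z^j_t .
\]
For rough $Z$ there are two obstacles. A solution is defined, following \cite{BG,DGHT}, by an expansion whose remainder is small only in $H^{-3}$, so it is not an admissible test function. Moreover, the right-hand side is out of reach of Gronwall's lemma.

The usual remedy is to estimate the remainder by the sewing lemma, derive an equation for $u^2$ by doubling the variables, and apply a rough Gronwall lemma. See \cite{DGHT,HH,HN}, the survey \cite{HHN} and the recent extension \cite{NV}. The proof in \cite{HNS} also uses remainder estimates and doubled variables. It then tests against solutions of backward rough parabolic equations, built by a rough Feynman--Kac formula, and it obtains existence by approximation and compactness.

We use none of these steps. Let $U_{st}$ be the operator that transports functions along the flow of the noise. By Taylor's formula, $U_{st}$ agrees up to a negligible error with the expansion that defines solutions. Consequently the remainder of $u$ is, again up to a negligible error, the transported increment of a single path; this is identity \eqref{key}. The remainder is therefore of order greater than one exactly when that path is constant, and this condition is a parabolic equation without noise. We quote two textbook results, both stated in the Appendix: the flow theorem for finite-dimensional rough differential equations, which also underlies \cite{HNS}, and Lions' theorem for linear parabolic equations.

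Removing transport noise by a flow is an old idea \cite{Kunita}. For Brownian noise it is justified by stochastic calculus; see \cite{ASV,GGM} for recent uses. For rough paths it appears in \cite{CF,CFO,FG}. There, however, solutions are \emph{defined} by the transformed equation or by approximation, which does not give uniqueness in the class of \cite{HNS}. Closest to our argument are the duality proofs for linear equations of Diehl, Friz and Stannat \cite{DFS}, who also expand transported test functions together with their Jacobians, and of Bellingeri, Djurdjevac, Friz and Tapia \cite{BDFT}. Galeati, Leahy and Nilssen \cite{GLN} prove flow representations for inviscid equations with divergence-free noise. These three works go through a rough product formula. Our contribution is the direct proof of equivalence in Proposition \ref{equiv}. It needs no product formula and no preliminary estimate on the time regularity of $u$, and it serves for existence and uniqueness at once.

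After the transformation, the computation that gives uniqueness also gives a maximum principle, and hence global existence in case (B). A maximum principle was used for this purpose in \cite{ABT}, for Brownian noise and $H^2$ data on the circle. We note that we use all six derivatives of $\beta$ assumed in \cite{HNS}, whereas the commutator methods cited above need only three in the problems they treat.

\section{Notation and definitions}

\subsection{Sobolev spaces and the non-linearity}

We write $|\cdot|_k$ for the norm of $H^k=H^k(\R^d)$ and $|\cdot|_\infty$ for that of $L^\infty(\R^d)$. The pairing $(\cdot,\cdot)$ of $H^{-k}$ with $H^k$ extends the inner product of $L^2=H^0$, and adjoints refer to it. Increments are written $\delta v_{st}=v_t-v_s$, always with $s\le t$. Fix $T>0$. For $\tau\in(0,T]$ put
\begin{gather*}
\|v\|_\tau^2:=\sup_{t\le\tau}|v_t|_0^2+\int_0^\tau|\nabla v_r|_0^2\,dr,\qquad
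E_\tau:=C([0,\tau];L^2)\cap L^2(0,\tau;H^1),\\
W_\tau:=\{v\in E_\tau:\ \partial_tv\in L^2(0,\tau;H^{-1})\}.
\end{gather*}

In case (L), let $L$ be the Lipschitz constant of $F$. Subtracting a constant from $F$ does not change \eqref{main}, so we assume $F(0)=0$. To treat both cases together, set $\lambda(v,w):=L$ in case (L) and $\lambda(v,w):=\frac12(|v|_\infty+|w|_\infty)$ in case (B). Then
\begin{equation}\label{Flip}
|F(v)-F(w)|_0\le\lambda(v,w)\,|v-w|_0,\qquad v,w\in H^1 .
\end{equation}
In dimension one $|v|_\infty^2\le|v|_0|\partial_xv|_0$. Hence paths with $\|v\|_\tau,\|w\|_\tau\le R$ satisfy
\begin{equation}\label{small}
\int_0^\tau\lambda(v_r,w_r)^2\,dr\le
\begin{cases}L^2\tau&\text{in case (L)},\\ R^2\tau^{1/2}&\text{in case (B)}.\end{cases}
\end{equation}
In particular $F(v)\in L^2(0,\tau;L^2)$ for such paths. The drift
\[
N(v):=\Delta v+\dv F(v)
\]
is continuous from $L^2$ to $H^{-2}$ and bounded on bounded sets. In case (B) this follows from $L^1(\R)\hookrightarrow H^{-1}$.

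\subsection{Rough paths, finite-energy solutions, and main result}

Let $\alpha\in(\frac13,\frac12]$. A smooth path $Z:[0,T]\to\R^J$ has the lift $(Z,\ZZ)$, where $\ZZ^{ij}_{st}=\int_s^t\delta Z^i_{sr}\,dZ^j_r$. The space $\mathscr C^\alpha_g$ of geometric rough paths consists of the limits $\Z=(Z,\ZZ)$ of such lifts with respect to $|Z_0|+[\delta Z]_\alpha+[\ZZ]_{2\alpha}$, where $[g]_a:=\sup_{s<t}|g_{st}|/|t-s|^a$. The integration by parts formula survives in the limit:
\begin{equation}\label{sym}
\ZZ^{ij}_{st}+\ZZ^{ji}_{st}=\delta Z^i_{st}\,\delta Z^j_{st}.
\end{equation}
Given $\beta_j\in C^6_b(\R^d;\R^d)$, define
\[
B_j:=\beta_j\cdot\nabla,\qquad A_{st}:=\delta Z^j_{st}\,B_j+\ZZ^{ij}_{st}\,B_jB_i .
\]
The positive constants $c,C,K$, and those implicit in $\lesssim$, depend only on $d$, $J$, $\alpha$, $T$, $\|\beta\|_{C^6_b}$, $[\delta Z]_\alpha$ and $[\ZZ]_{2\alpha}$. The notion of solution is that of \cite[Definition 2.1]{HNS}.

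\begin{definition}\label{def}
A bounded path $u:[0,\tau]\to L^2$ is a \emph{finite-energy solution} of \eqref{main} on $[0,\tau]$ if $u\in L^2(0,\tau;H^1)$ and the remainder
\[
u^\natural_{st}:=\delta u_{st}-\int_s^tN(u_r)\,dr-A_{st}u_s
\]
satisfies $\sup_{s<t}|u^\natural_{st}|_{-3}/|t-s|^\zeta<\infty$ for some $\zeta>1$.
\end{definition}

\begin{theorem}\label{thm}
Let $d,J\ge1$, $T>0$, $\alpha\in(\frac13,\frac12]$, $\Z\in\mathscr C^\alpha_g$, $\beta_1,\dots,\beta_J\in C^6_b(\R^d;\R^d)$ and $u_0\in L^2$. Assume \textup{(L)} or \textup{(B)}. Then \eqref{main} has a finite-energy solution $u$ on $[0,T]$ starting from $u_0$. Every finite-energy solution on an interval $[0,\tau]\subset[0,T]$ starting from $u_0$ is a restriction of $u$. Moreover $u\in E_T$, and
\begin{equation}\label{bound}
\|u\|_T\lesssim|u_0|_0\,e^{CL^2}\ \text{ in case \textup{(L)}},\qquad
\|u\|_T\lesssim|u_0|_0\,e^{C|u_0|_0^4}\ \text{ in case \textup{(B)}}.
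\end{equation}
\end{theorem}

This contains \cite[Theorem 2.2]{HNS}, and shows that the maximal time $T_0$ of that theorem always equals $T$.

\paragraph{Outline of the proof.}
In Section \ref{sec:transport} we compare $I+A_{st}$ with the transport operator. In Section \ref{sec:transformed} we deduce that Definition \ref{def} is equivalent to a classical equation, after which rough paths play no further role. Section \ref{sec:energyproof} derives stability and the maximum principle from one energy inequality. Section \ref{sec:proof} concludes with the contraction principle.

\subsection{The transport operator}\label{sec:transport}

To follow a particle and its Jacobian together, apply Theorem \ref{flow} to the vector fields
\[
V_j(x,\ell):=-\big(\beta_j(x),\,\dv\beta_j(x)\big),\qquad(x,\ell)\in\R^d\times\R,
\]
which are of class $C^5_b$. Their flow has the form
\[
\Phi_{st}(x,\ell)=\big(\phi_{st}(x),\,\ell+\log\rho_{st}(x)\big),\qquad\rho_{st}=\det D\phi_{st}>0 .
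\]
For smooth $Z$ this is Liouville's formula, and the general case follows from Theorem \ref{flow}(c). By parts (a) and (b), the derivatives of orders $1,2,3$ of $\phi_{st}$ and $\phi_{st}^{-1}$ are uniformly bounded, and $\log\rho_{st}$ is uniformly bounded in $C^3_b$. By the chain rule and a change of variables, the operators
\[
P_{st}\psi:=\rho_{st}\,(\psi\circ\phi_{st}),\qquad P_{st}^{-1}\psi=(\psi/\rho_{st})\circ\phi_{st}^{-1}
\]
are therefore uniformly bounded on $H^k$ for $0\le k\le3$.

Define $U_{st}:=P_{st}^*$ and $S_t:=U_{0t}^{-1}$ on $H^{-3}$. For $g\in L^2$, a change of variables gives
\[
U_{st}g=g\circ\phi_{st}^{-1},\qquad S_tg=g\circ\phi_{0t}.
\]
Thus $S_t$ and $S_t^{-1}$ are uniformly bounded on $H^k$ for $|k|\le3$. They are strongly continuous in $t$ on $L^2$, as one checks on continuous functions of compact support. By the flow property,
\begin{equation}\label{cocycle}
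U_{st}=S_t^{-1}S_s .
\end{equation}
The next lemma is an $L^2$ version of the description of a rough flow by its action on test functions; compare \cite{Bailleul,DFS}.

\begin{lemma}\label{taylor}
For $0\le s\le t\le T$, $g\in L^2$ and $f\in H^{-2}$,
\[
|(U_{st}-I-A_{st})g|_{-3}\lesssim|t-s|^{3\alpha}|g|_0,\qquad
|(U_{st}-I)f|_{-3}\lesssim|t-s|^{\alpha/3}|f|_{-2}.
\]
\end{lemma}

\begin{proof}
Put $\varepsilon=|t-s|^\alpha$. By duality and density, the first bound is equivalent to
\begin{equation}\label{dual}
|(P_{st}-I-A_{st}^*)\psi|_0\lesssim\varepsilon^3|\psi|_3,\qquad\psi\in C_c^\infty(\R^d).
\end{equation}
This implies $|(P_{st}-I)\psi|_0\lesssim\varepsilon|\psi|_3$. Interpolating with $|(P_{st}-I)\psi|_3\lesssim|\psi|_3$ gives $|(P_{st}-I)\psi|_2\lesssim\varepsilon^{1/3}|\psi|_3$, which is dual to the second bound. So it suffices to prove \eqref{dual}. Its left-hand side is always $\lesssim|\psi|_3$, so we may assume that $\varepsilon$ is small.

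Let $\Psi(x,\ell):=e^\ell\psi(x)$. Fix $y=(x,0)$ and set
\[
h:=\Phi_{st}(y)-y,\qquad h_1:=V_j(y)\,\delta Z^j_{st},\qquad h_2:=(V_i\cdot\nabla)V_j(y)\,\ZZ^{ij}_{st}.
\]
By Theorem \ref{flow}(b), uniformly in $x$,
\[
|h|+|h_1|\lesssim\varepsilon,\qquad|h-h_1|\lesssim\varepsilon^2,\qquad|h-h_1-h_2|\lesssim\varepsilon^3 .
\]
We have $P_{st}\psi(x)=\Psi(y+h)$. Also $(V_j\cdot\nabla)\Psi=-e^\ell\dv(\beta_j\psi)=e^\ell B_j^*\psi$, and hence $(V_i\cdot\nabla)(V_j\cdot\nabla)\Psi=e^\ell B_i^*B_j^*\psi$. Together with \eqref{sym}, this gives
\[
A_{st}^*\psi(x)=D\Psi(y)[h_1+h_2]+\tfrac12D^2\Psi(y)[h_1,h_1].
\]
By Taylor's formula,
\begin{align*}
(P_{st}-I-A^*_{st})\psi(x)={}&D\Psi(y)[h-h_1-h_2]+\tfrac12D^2\Psi(y)[h-h_1,h+h_1]\\
&+\tfrac12\int_0^1(1-\theta)^2D^3\Psi(y+\theta h)[h,h,h]\,d\theta .
\end{align*}
With $G:=\sum_{k=0}^3|D^k\psi|$ and $\chi:=\phi_{st}-\mathrm{id}$, we obtain
\begin{equation}\label{pointwise}
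|(P_{st}-I-A^*_{st})\psi(x)|\lesssim\varepsilon^3\Big(G(x)+\int_0^1G(x+\theta\chi(x))\,d\theta\Big).
\end{equation}
Landau's inequality gives $|D\chi|_\infty^2\lesssim|\chi|_\infty|D^2\chi|_\infty\lesssim\varepsilon$, so $|D\chi|_\infty\le\frac12$ for small $\varepsilon$. Each map $\mathrm{id}+\theta\chi$ is then injective with Jacobian at least $2^{-d}$, whence $|G\circ(\mathrm{id}+\theta\chi)|_0\le2^{d/2}|G|_0$. Taking $L^2$ norms in \eqref{pointwise} proves \eqref{dual}.
\end{proof}

\section{Energy estimates}

If $Z$ is smooth, the chain rule turns \eqref{main} into $\partial_t(S_tu_t)=S_tN(u_t)$, which does not contain $\dot Z$. We show that this remains true for rough $Z$, and deduce the following estimates.

\begin{theorem}\label{energy}
Let $u$ and $\tilde u$ be finite-energy solutions on $[0,\tau]$. Then
\begin{equation}\label{stab}
\|u-\tilde u\|_\tau^2\lesssim|u_0-\tilde u_0|_0^2\,\exp\int_0^\tau\lambda(u_r,\tilde u_r)^2\,dr ,
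\end{equation}
and the function $t\mapsto|u_t|_\infty\in[0,\infty]$ is non-increasing.
\end{theorem}

\subsection{Transformed equation}\label{sec:transformed}

Let $\sigma_t$ be the inverse transpose of the matrix $D\phi_{0t}$, and put
\[
\D_t:=\sigma_t\nabla,\qquad\D_t\cdot g:=\sigma_t^{ik}\partial_kg^i,\qquad b^i_t:=\partial_k\sigma_t^{ik}.
\]
The coefficients $\sigma$, $\sigma^{-1}$ and $b$ are bounded and measurable on $[0,T]\times\R^d$, and
\begin{equation}\label{ibp}
(\D_t\cdot g,\psi)=-(g,\D_t\psi+b_t\psi),\qquad g\in(L^2)^d,\ \psi\in H^1 .
\end{equation}
The chain rule reads $S_t\nabla=\D_tS_t$. It holds on $H^1$, and by density on $L^2$. Since $S_t$ commutes with composition by $F$, it follows that
\[
S_tN(w)=N_t(S_tw)\quad\text{for }w\in H^1,\qquad\text{where}\quad N_t(v):=\D_t\cdot\big(\D_tv+F(v)\big).
\]

\begin{proposition}\label{equiv}
A path $u:[0,\tau]\to L^2$ is a finite-energy solution if and only if $v_t:=S_tu_t$ belongs to $W_\tau$ and solves
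\begin{equation}\label{classical}
\partial_tv_t=N_t(v_t).
\end{equation}
\end{proposition}

\begin{proof}
The path $u$ is bounded in $L^2$ and belongs to $L^2(0,\tau;H^1)$ if and only if the same is true of $v$. We may therefore assume both. Then $f_r:=N(u_r)$ is bounded in $H^{-2}$, and $r\mapsto S_rf_r=N_r(v_r)$ belongs to $L^2(0,\tau;H^{-1})$. Consider the path
\[
\Theta_t:=v_t-\int_0^tS_rf_r\,dr .
\]
By \eqref{cocycle}, $S_t^{-1}\delta\Theta_{st}=u_t-U_{st}u_s-\int_s^tU_{rt}f_r\,dr$. Subtracting this from the definition of $u^\natural_{st}$ gives
\begin{equation}\label{key}
u^\natural_{st}-S_t^{-1}\delta\Theta_{st}=(U_{st}-I-A_{st})u_s+\int_s^t(U_{rt}-I)f_r\,dr .
\end{equation}
By Lemma \ref{taylor}, the right-hand side is $O(|t-s|^{\zeta_0})$ in $H^{-3}$, where
\[
\zeta_0:=\min\{3\alpha,\,1+\alpha/3\}>1 .
\]
If $\Theta$ is constant, $u$ is thus a finite-energy solution. Conversely, if $u$ is a finite-energy solution, then $\Theta$ is H\"older continuous in $H^{-3}$ with exponent $\min\{\zeta,\zeta_0\}>1$, and so is constant.

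Constancy of $\Theta$ is the integral form of \eqref{classical}. It also implies $v\in W_\tau$: the path $v$ is then continuous in $H^{-1}$, so it agrees at every time with the $L^2$-continuous version given by Theorem \ref{lions}(a).
\end{proof}

\subsection{The proof of Theorem \ref{energy}}\label{sec:energyproof}

For $z\in H^1$ and $g\in(L^2)^d$, completing the square in \eqref{ibp} gives
\begin{equation}\label{square}
\begin{aligned}
2\big(\D_t\cdot(\D_tz+g),z\big)&=-|\D_tz|_0^2-|\D_tz+g+b_tz|_0^2+|b_tz|_0^2+|g|_0^2\\
&\le-c|\nabla z|_0^2+C|z|_0^2+|g|_0^2 .
\end{aligned}
\end{equation}
Let $v_t=S_tu_t$ and $\tilde v_t=S_t\tilde u_t$. By Proposition \ref{equiv}, both belong to $W_\tau$ and solve \eqref{classical}. The transformation preserves initial data and $|\cdot|_\infty$, and changes $\|\cdot\|_\tau$ by at most a constant factor in either direction. So it suffices to prove the theorem for $v$ and $\tilde v$.

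Suppose that $w\in E_\tau$, and that for $z:=v-w$ the function $|z_t|_0^2$ is absolutely continuous with
\begin{equation}\label{diff}
\frac d{dt}|z_t|_0^2=2\big(N_t(v_t)-N_t(w_t),z_t\big).
\end{equation}
Apply \eqref{square} with $g=F(v_t)-F(w_t)$, then \eqref{Flip} and Gronwall's lemma. This yields
\begin{equation}\label{gronwall}
|z_t|_0^2+c\int_s^t|\nabla z_r|_0^2\,dr\le|z_s|_0^2\,\exp\int_s^t\big(C+\lambda(v_r,w_r)^2\big)\,dr ,
\end{equation}
where the last integral is finite by \eqref{small}. We make two choices of $w$.

First take $w=\tilde v$. Then \eqref{diff} holds by Lemma \ref{chain}, and \eqref{gronwall} gives \eqref{stab}.

For the maximum principle we use Stampacchia's truncation. Suppose $m:=|v_s|_\infty<\infty$, and take $w=\max\{-m,\min\{v,m\}\}$. Lemma \ref{chain} with $\eta(a)=(|a|-m)_+^2$ gives $\frac d{dt}|z_t|_0^2=2(N_t(v_t),z_t)$. For almost every $t$, the functions $z_t$, $w_t$ and $F(w_t)$ belong to $H^1$, so their gradients vanish almost everywhere on each of their level sets. Thus $z_t$ and $\nabla z_t$ vanish a.e.\ on $\{|v_t|\le m\}$, while $\nabla w_t$ and $\nabla(F(w_t))$ vanish a.e.\ on $\{|v_t|>m\}$. It follows that
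\[
(N_t(w_t),z_t)=-(\D_tw_t,\D_tz_t+b_tz_t)+(\D_t\cdot F(w_t),z_t)=0 ,
\]
and \eqref{diff} holds again. Since $z_s=0$, \eqref{gronwall} gives $z_t=0$, that is, $|v_t|_\infty\le m$, for all $t\ge s$. \qed

\begin{remark}
Since $|v_t|_0^2=\int u_t^2\,\det D(\phi_{0t}^{-1})\,dx$, these are weighted energy estimates, as proposed in \cite{HNS}. Here the weight is a Jacobian, so no rough parabolic equation has to be solved to find it.
\end{remark}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

\subsection{Existence}

By Proposition \ref{equiv}, it suffices to solve \eqref{classical} in $W_T$ with $v_0=u_0$.

For $z_0\in L^2$ and $g\in L^2(0,\tau;L^2)^d$, the linear equation
\[
\partial_tz_t=\D_t\cdot(\D_tz_t+g_t)
\]
has a unique solution in $W_\tau$ starting from $z_0$. This is Theorem \ref{lions}(b) for the form $a_t(z,\psi)=(\D_tz,\D_t\psi+b_t\psi)$, whose lower bound is \eqref{square} with $g=0$. By Lemma \ref{chain}, \eqref{square} and Gronwall's lemma,
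\begin{equation}\label{linear}
\|z\|_\tau\le K\big(|z_0|_0+\|g\|_{L^2(0,\tau;L^2)}\big),
\end{equation}
with $K\ge1$ independent of $\tau$.

Let $|u_0|_0\le M$ and $R:=2KM$. Let $\tau=\tau(M)$ be the largest number in $(0,T]$ for which the right-hand side of \eqref{small} is at most $(2K)^{-2}$. For $w\in E_\tau$, let $\Gamma w$ solve the linear equation with $z_0=u_0$ and $g=F(w)$. By \eqref{linear}, \eqref{Flip} and \eqref{small},
\[
\|\Gamma0\|_\tau\le\tfrac12R,\qquad
\|\Gamma w-\Gamma\tilde w\|_\tau\le\tfrac12\|w-\tilde w\|_\tau\quad\text{if }\|w\|_\tau,\|\tilde w\|_\tau\le R .
\]
So $\Gamma$ is a contraction of the closed ball of radius $R$ in $E_\tau$, and its fixed point solves \eqref{classical}. The bounds on the coefficients are uniform in time. Hence the same argument solves \eqref{classical} on $[s,\min\{s+\tau(M),T\}]$, from any time $s$ and any datum of norm at most $M$. Solutions on adjacent intervals can be concatenated.

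Let $\tau_0:=\tau(|u_0|_0)$, and suppose that the solution $v$ constructed on $[0,\tau_0]$ has been continued to $[0,\tau_1]$, where $\tau_0\le\tau_1\le T$. By Theorem \ref{energy}, $r\mapsto\lambda(v_r,0)$ is non-increasing. Therefore
\[
\int_0^{\tau_1}\lambda(v_r,0)^2\,dr\le\frac{\tau_1}{\tau_0}\int_0^{\tau_0}\lambda(v_r,0)^2\,dr\le\frac T{\tau_0}.
\]
Comparing with the zero solution in \eqref{stab}, we find
\[
\|v\|_{\tau_1}\le M_*:=C|u_0|_0\,e^{T/\tau_0}.
\]
This bound does not depend on $\tau_1$. We can thus continue $v$ in steps of the fixed length $\tau(M_*)$ until we reach $T$.

The path $u_t:=S_t^{-1}v_t$ is a finite-energy solution on $[0,T]$. It belongs to $E_T$ because $S_t^{-1}$ is strongly continuous on $L^2$. Finally, $\|u\|_T\lesssim M_*$, with $1/\tau_0\lesssim1+L^2$ in case (L) and $1/\tau_0\lesssim1+|u_0|_0^4$ in case (B). This proves \eqref{bound}.

\subsection{Uniqueness}

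Let $\tilde u$ be any finite-energy solution on $[0,\tau]$ with $\tilde u_0=u_0$. The integral in \eqref{stab} is finite by \eqref{small}. Hence $\|u-\tilde u\|_\tau=0$, that is, $\tilde u_t=u_t$ for every $t\le\tau$. \qed

\appendix
\section{Appendix}

\subsection{Flows of rough differential equations}

The following theorem is taken from \cite[Chapters 10 and 11]{FV}, with $p=1/\alpha$, $\gamma=3$ and $k=3$ in the notation of that book. See in particular Corollary 10.15, Proposition 11.11 and Theorems 11.12--11.13 there. Part (b) goes back to Davie \cite{Davie}.

\begin{theorem}\label{flow}
Let $\Z\in\mathscr C^\alpha_g$ and $V_1,\dots,V_J\in C^5_b(\R^n;\R^n)$. The equation $dY=V_j(Y)\,d\Z^j$, $Y_s=y$, has a unique solution $Y_t=\Phi_{st}(y)$, which is continuous in $(t,y)$. For $0\le s\le r\le t\le T$ the following hold, with $C$ depending only on $n$, $J$, $\alpha$, $T$, $\|V\|_{C^5_b}$, $[\delta Z]_\alpha$ and $[\ZZ]_{2\alpha}$.
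\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Phi_{st}$ is a $C^3$ diffeomorphism and $\Phi_{st}=\Phi_{rt}\circ\Phi_{sr}$. The derivatives of orders $1,2,3$ of $\Phi_{st}$ and $\Phi_{st}^{-1}$ are bounded by $C$.
\item For every $y\in\R^n$,
\[
\big|\Phi_{st}(y)-y-V_j(y)\,\delta Z^j_{st}-(V_i\cdot\nabla)V_j(y)\,\ZZ^{ij}_{st}\big|\le C|t-s|^{3\alpha}.
\]
\item If the lifts of a sequence of smooth paths converge to $\Z$, then the flows of the corresponding ordinary differential equations converge locally uniformly to $\Phi_{st}$, together with their first derivatives in $y$.
\end{enumerate}
\end{theorem}

\subsection{Linear parabolic equations}

The next result is due to J.-L. Lions. See \cite[Chapters 1 and 3]{LM}, or \cite[Theorem 10.9]{Brezis} for the statement of (b).

\begin{theorem}\label{lions}
\textup{(a)} If $v\in L^2(0,\tau;H^1)$ and $\partial_tv\in L^2(0,\tau;H^{-1})$, then $v$ has a version in $C([0,\tau];L^2)$.

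\textup{(b)} Let $a_t$ be uniformly bounded bilinear forms on $H^1$, measurable in $t$, such that $a_t(z,z)\ge c|z|_1^2-C|z|_0^2$ for some $c,C>0$. For each $z_0\in L^2$ and $f\in L^2(0,\tau;H^{-1})$ there is a unique $z\in W_\tau$ starting from $z_0$ such that $(\partial_tz_t,\psi)+a_t(z_t,\psi)=(f_t,\psi)$ for almost every $t$ and all $\psi\in H^1$.
\end{theorem}

We also use the standard chain rule in $W_\tau$.

\begin{lemma}\label{chain}
Let $v\in W_\tau$, and let $\eta\in C^1(\R)$ have a Lipschitz derivative, with $\eta(0)=\eta'(0)=0$. Then
\[
\int_{\R^d}\eta(v_t)\,dx-\int_{\R^d}\eta(v_s)\,dx=\int_s^t\big(\partial_rv_r,\eta'(v_r)\big)\,dr .
\]
\end{lemma}

\begin{proof}
The spatial mollifications $v^\varepsilon$ belong to $H^1(0,\tau;L^2)$, so they satisfy the formula. As $\varepsilon\to0$, we have $v^\varepsilon_t\to v_t$ in $L^2$ for every $t$, and $\partial_tv^\varepsilon\to\partial_tv$ in $L^2(0,\tau;H^{-1})$. The functions $\eta'(v^\varepsilon)$ are bounded in $L^2(0,\tau;H^1)$ and converge to $\eta'(v)$ in $L^2(0,\tau;L^2)$, hence weakly in $L^2(0,\tau;H^1)$. Both sides therefore pass to the limit.
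\end{proof}

\end{document}
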